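\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{rem}{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lit}{Lit}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The threshold of weak pseudo-amenability]
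{Non-amenable groups at the threshold of weak pseudo-amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is weakly pseudo-amenable if, for some constant $\delta>0$, every large finite subset $F$ admits a finite set $C$ with $\abs{FC}<(1-\delta)\abs{F}\abs{C}$. We show that this condition does not imply amenability once $\delta$ is allowed to tend to zero with $1/\abs{F}$, however slowly. Our examples are finitely generated, residually finite, non-amenable $2$-groups that have, for every large $N$, a subgroup of index at most $N$ in which any $\delta(N)N$ elements generate a finite group. They include groups whose Littlewood exponent lies in $(1,2]$, and this answers a question of Gerasimova, Gruber, Monod and Thom. They also show that the linear bound of Ershov, Golan and Sapir for the Tarski number of a subgroup of finite index cannot be replaced by any sublinear one.
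\end{abstract}

\maketitle

\section{Introduction}

\noindent Finite subsets $F$ and $C$ of a group $G$ always satisfy $\abs{FC}\le\abs{F}\abs{C}$. By F{\o}lner's theorem \cite{Folner}, $G$ is amenable exactly when, for every non-empty $F$, the ratio $\abs{FC}/\abs{C}$ can be brought arbitrarily close to $1$. A much smaller saving on the trivial estimate may already force amenability. Pham \cite[Theorem 5.1]{Pham} proved that it is enough to have $\varepsilon_0\in(0,1)$ and $n_0\in\N$ such that, for every $F$, one set $C$ satisfies $\abs{EC}<\varepsilon_0\abs{E}\abs{C}$ for all $E\subseteq F$ with $\abs{E}\ge n_0$. Testing only $E=F$ gives the following condition:
\begin{itemize}
\item[(WPA)] There are $\delta>0$ and $n_0\in\N$ such that each finite $F\subseteq G$ with $\abs{F}\ge n_0$ admits a finite $C\subseteq G$ with
\[
\abs{FC}<(1-\delta)\abs{F}\abs{C}.
\]
\end{itemize}
This is a weak form of the \emph{pseudo-amenability} of Dales and Polyakov \cite{DP}. It excludes non-abelian free subgroups, and it is asked in \cite{Pham} whether it implies amenability.

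There is a parallel question for edges in place of vertices. Gerasimova, Gruber, Monod and Thom \cite{GGMT} introduced the \emph{Littlewood exponent} $\Lit(G)$, whose definition we recall in \S\ref{main section}. Roughly speaking, $\Lit(G)\le p$ means that the Cayley graph of every large finite set $F$ has a finite subgraph of average degree at least $\abs{F}^{1/p-o(1)}$. They showed that $G$ is amenable if and only if $\Lit(G)\le1$. Unitarisable groups have $\Lit(G)\le2$, and they singled out the existence of a group with $1<\Lit(G)\le2$ as a major question. They constructed a group with $1<\Lit(G)<\infty$ by graphical small cancellation, and noted that this method cannot reach the value $2$. (Dixmier's unitarisability problem, which motivated the question, is answered for discrete groups in the recent preprint \cite{OAI}.)

In this paper we shall construct non-amenable groups that come arbitrarily close to (WPA) and that reach the exponent $2$. Here is our main result.

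\begin{thm}
Let $\delta:\N\to(0,1)$ be any function that tends to zero. Then there is a finitely generated, residually finite, non-amenable $2$-group $G$ such that, for every sufficiently large finite subset $F\subseteq G$:
\begin{itemize}
\item[\rm(i)] there is a finite subgroup $C$ of $G$ with
\[
\abs{FC}<\bigl(1-\delta(\abs{F})\bigr)\abs{F}\abs{C}\,;
\]
\item[\rm(ii)] at least $\delta(\abs{F})\abs{F}^{1/2}$ elements of $F$ lie in one coset of a finite subgroup.
\end{itemize}
\end{thm}

\begin{rem}
By (i), no relaxation of (WPA) in which the proportion saved tends to zero implies amenability. We do not decide the case of constant $\delta$, which is (WPA) itself. Clause (ii) gives a group with $1<\Lit(G)\le 2$ (Corollary \ref{Littlewood}).
\end{rem}

Both clauses follow by the pigeonhole principle from a stronger statement, Theorem \ref{strong}: for every large $N$, the group $G$ has a subgroup of index at most $N$ in which any $\delta(N)N$ elements generate a finite group. Infinite finitely generated groups whose $m$-generated subgroups are all finite go back to Golod \cite{Golod}. The closest earlier result that we know is a consequence of the work of Ershov and Jaikin-Zapirain, recorded in \cite[\S1]{EGS}: a finitely generated non-amenable group can have such a subgroup of finite index for every $m$. Our point is that $m$ can be almost proportional to the index. Since the whole subgroup is generated by $O(N)$ elements, this is best possible up to the factor $\delta$. It also gives a nearly sharp answer to a question in \cite{EGS} about Tarski numbers (Corollary \ref{Tarski}).

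The proof makes subgroups of a free group finite one at a time. Each relation imposed is recorded in an auxiliary subgroup $S$, in such a way that it persists in covers whose labels are constant along the orbits of $S$ (Lemma \ref{protection}). In \S\ref{finite section} we use a cover with labels in a monomial algebra to make one more subgroup finite, while keeping a spectral gap for all the subgroups that are still waiting. The device of testing relations only at prescribed positions of a word comes from constructions of nil algebras such as Smoktunowicz's \cite{Smok}. In \S\ref{expander section} we produce new subgroups to be treated, from expanders on which $S$ has bounded orbits. These are built by random abelian lifts, as in \cite{BL, ACKM}. Our signs are strongly correlated, however, and we shall need a different estimate for them.

\section{Preliminaries}

\noindent Throughout, $d:=1000$, and $\Gamma$ is the free group on $a_1,\ldots,a_d$; the letter $a$ stands for one of these generators. Groups act on the right. A $\Gamma$-set $X$ is regarded as a graph, with an edge $(x,a)$ from $x$ to $xa$. Its Markov operator on the real space $\ell^2(X)$ is
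\[
Mf(x):=\frac1{2d}\sum_a\bigl(f(xa)+f(xa^{-1})\bigr).
\]
For finite $T\subseteq X$ and $\theta>0$, we set
\[
\rho(T):=\norm{\one_TM\one_T}\quad\text{and}\quad \alpha_\theta(X):=\inf\{\abs{T}\colon\ \rho(T)>\theta\}.
\]
Thus $\alpha_\theta(X)=\infty$ if and only if $\norm{M}\le\theta$. By Kesten's theorems \cite{Kesten}, $\norm{M}=\sqrt{2d-1}/d<1/20$ when $\Gamma$ acts freely, and a quotient $G$ of $\Gamma$ is non-amenable if $\norm{M}<1$ on $\ell^2(G)$.

Let $w$ be a set of edges with a common generator $a$. We write $V_w$ for the set of their end-points, and define a self-adjoint operator $A_w=\one_{V_w}A_w\one_{V_w}$ by
\[
\ip{A_wf}{g}:=\frac1{2d}\sum_{(x,a)\in w}\bigl(f(x)g(xa)+f(xa)g(x)\bigr).
\]
For any partition of the edges into such sets, we have
\begin{equation}\label{squares}
\sum_wA_w=M\quad\text{and}\quad\sum_w\norm{A_wf}^2\le\frac1d\norm{f}^2.
\end{equation}
For a subgroup $S$ of $\Gamma$, the \emph{$S$-walls} of $X$ are the sets $\{(y,a)\colon y\in xS\}$. They form such a partition, and we set
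\[
\beta_t(X,S):=\sup\{\norm{M^t\one_{V_w}}\colon\ w\text{ is an $S$-wall of }X\}\qquad(t\ge0).
\]

\begin{lemma}\label{domination}
Let $X$ and $X'$ be $\Gamma$-sets.
\begin{itemize}
\item[\rm(i)] If $T'\subseteq X'$ is finite and $\pi:T'\to X$ satisfies $\pi(xa)=\pi(x)a$ whenever $x,xa\in T'$, then $\rho(T')\le\rho(\pi(T'))$.
\item[\rm(ii)] If $\pi:X'\to X$ is a $\Gamma$-map, then $\norm{M^t\one_{\pi^{-1}(T)}}\le\norm{M^t\one_T}$ for $T\subseteq X$. Moreover $\alpha_\theta(X')\ge\alpha_\theta(X)$ and $\beta_t(X',S)\le\beta_t(X,S)$.
\item[\rm(iii)] If $T\subseteq X$ and $(2d+1)^t\abs{T}<\alpha_\theta(X)$, then $\norm{M^t\one_T}\le\theta^t$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f^\pi(x)$ be the $\ell^2$-norm of $f$ on $\pi^{-1}(x)$, so that $\norm{f^\pi}=\norm{f}$. In (i) we have $\abs{\ip{Mf}{f}}\le\ip{Mf^\pi}{f^\pi}$ by the Cauchy--Schwarz inequality. In (ii) we have $(Mf)^\pi\le Mf^\pi$ by the triangle inequality. For (iii), compress $M$ to the $t$-neighbourhood of $T$.
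\end{proof}

By a \emph{model} we shall mean a pro-$2$ group $\Lambda$ with a homomorphism $\Gamma\to\Lambda$ whose image is dense. A model $\Lambda'$ \emph{lies over} $\Lambda$ if there is a continuous homomorphism $\Lambda'\to\Lambda$ compatible with these maps. Models and their coset spaces $Q\backslash\Lambda$ are $\Gamma$-sets.

\begin{definition}
Let $\Lambda$ be a model, let $S$ be a finitely generated subgroup of $\Gamma$, and let $\theta\in[1/4,1/2)$. The pair $(\Lambda,S)$ is \emph{$\theta$-good} if $S$ has finite image in $\Lambda$,
\[
\alpha_\theta(\Lambda)=\infty,\quad\text{and}\quad\sum_{t\ge0}\beta_t(\Lambda,S)\,\theta^{-t}<2.
\]
It is \emph{good} if it is $\theta$-good for some $\theta$.

Let $H\le\Gamma$, and let $m\ge0$ be an integer. The pair $(H,m)$ is \emph{thin} in $\Lambda$ if $H$ is the preimage of an open subgroup $\widehat H$ of $\Lambda$, and there is $\theta<1/2$ such that $\alpha_\theta(Q\backslash\Lambda)=\infty$ for every closed subgroup $Q$ generated by $m$ elements of $\widehat H$.
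\end{definition}

In both definitions $\theta$ may be increased. By Lemma \ref{domination}, thinness passes to models lying over $\Lambda$, and so does goodness as long as $S$ has finite image. The pair $(\Gamma,0)$ is thin whenever $(\Lambda,S)$ is good. Suppose that $S$ has finite image $\overline S$ in $\Lambda$, and that a finite quotient map $\Lambda\to P$ is injective on the $(t+1)$-neighbourhood of $\overline S$. Then, by translation invariance,
\begin{equation}\label{local}
\beta_t(P,S)=\beta_t(\Lambda,S).
\end{equation}

\begin{lemma}\label{compactness}
Let $(H,m)$ be thin in $\Lambda$ with constant $\theta$, and let $n\in\N$. Then every sufficiently fine finite quotient $P$ of $\Lambda$ satisfies $\alpha_\theta(Q\backslash P)>n$ for all subgroups $Q$ generated by $m$ elements of the image of $H$.
\end{lemma}
\begin{proof}
Otherwise, along a cofinal sequence of finite quotients, we obtain $m$ elements of $\widehat H$ and representatives in $\Lambda$ of at most $n$ cosets that form a set $T$ with $\rho(T)>\theta$. Passing to a subsequence, we may suppose that the labelled graph on $T$ is constant and that all these elements converge. If $Q$ is the closed subgroup generated by the limiting $m$-tuple, then this graph maps to $Q\backslash\Lambda$, preserving labels. By Lemma \ref{domination}(i), this contradicts thinness.
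\end{proof}

Suppose that the edges of a $\Gamma$-set $X$ are labelled by elements of a group $A$. For $x\in X$ and $g\in\Gamma$, let $h(x,g)$ be the product of the labels along the path $g$ from $x$, a label being inverted when its edge is crossed backwards. Then $h(x,gg')=h(x,g)h(xg,g')$, and the \emph{cover} $X\times A$ is a $\Gamma$-set under $(x,z)g:=(xg,zh(x,g))$.

Let $L$ be a finitely generated subgroup of $\Gamma$. There is a finite set $U$ such that $LU$ contains every prefix of every reduced word in $L$. Hence the subgroup
\[
L^\sharp:=\langle u^{-1}Lu\colon\ u\text{ is a prefix of an element of }L\rangle
\]
is finitely generated. It contains $L$, and it increases with $L$. We write $L^2$ for the subgroup generated by the squares in $L$; it has finite index in $L$.

\begin{lemma}\label{protection}
Suppose that the labels are constant on each $S$-wall, and that each set $h(x,S)$ lies in an elementary abelian $2$-subgroup of $A$. If $L^\sharp\le S$ and $L^2$ acts trivially on $X$, then $L^2$ acts trivially on $X\times A$.
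\end{lemma}
\begin{proof}
Let $l,l'\in L$. For each prefix $u$ of $l'$ we have $xlu=xu(u^{-1}lu)\in xuS$, and so $h(xl,l')=h(x,l')$. Thus $h(x,\cdot)$ is a homomorphism from $L$ to an elementary abelian $2$-group, and it is trivial on $L^2$.
\end{proof}

We shall say that a $\Gamma$-set $X'$ \emph{keeps the $S$-relations} of $X$ if, whenever $L^\sharp\le S$ and $L^2$ acts trivially on $X$, it also acts trivially on $X'$. This relation is transitive, and every quotient of $X$ keeps the $S$-relations of $X$.

\section{Making a thin subgroup finite}\label{finite section}

\noindent The following proposition turns a spectral bound for sets of bounded size in a finite model into a bound for all sets in an infinite model. It is essential for us that the size required is only \emph{linear} in the number of generators $m$. A bar denotes the image in $P$.

\begin{proposition}\label{layer}
Let $(\Lambda,S)$ be $\theta$-good, let $K\le\Gamma$ be finitely generated, and let $s\in\N$. Then there are a finite quotient $P_0$ of $\Lambda$ and constants $B\ge1$ and $\theta'<1/2$ with the following property. Suppose that $P$ is a finite model lying over $P_0$, with $\abs{\overline S}\le s$ and $\alpha_\theta(\overline K\backslash P)\ge B$. Then there is a model $\Lambda'$ lying over $P$ such that:
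\begin{itemize}
\item[\rm(a)] $S$ and $K$ have finite images in $\Lambda'$, and $\Lambda'$ keeps the $S$-relations of $P$;
\item[\rm(b)] if a closed subgroup $Q\le\Lambda'$ is generated by $m$ elements and $\alpha_\theta(\overline Q\backslash P)\ge B(m+1)$, then $\alpha_{\theta'}(Q\backslash\Lambda')=\infty$;
\item[\rm(c)] $(\Lambda',S)$ is good;
\item[\rm(d)] for each $n\in\N$, there is a finite quotient of $\Lambda'$, of order $\exp(O(n^3))$, that separates the elements of $\Lambda'$ represented by words of length at most $n$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The constants.} Fix $\theta<\theta'<\theta''<1/2$. Take a finite set $U\ni1$ such that the prefixes of elements of $S$ lie in $SU$, and those of elements of $K$ lie in $KU$. Set $b:=ds^2\abs{U}^2$ and $J:=2b+1$. Choose $r\in\N$ so large that
\begin{equation}\label{choice of r}
J\sum_{t\ge r}(\theta/\theta')^t\le\frac1{20}\quad\text{and}\quad
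\sum_{t\ge0}\beta_t(\Lambda,S)\theta^{-t}+\sum_{t\ge r}(\theta'/\theta'')^t<2,
\end{equation}
and set $\gamma:=1/(20r)$ and $R:=400r$. Choose $P_0$ so that \eqref{local} holds for $t<r$, and set
\[
B:=3s(b+2)\abs{P_0}(2d+1)^R.
\]

\emph{The construction.} Let $W$ be the set of $S$-walls of $P$. Call two walls \emph{close} if, for some $x\in P$, each has an edge starting in $x\overline SU$. Define \emph{$K$-close} in the same way, using $x\overline KU$. Both relations are reflexive and invariant under left translation by $P$. A wall is close to at most $b$ walls. The end-points of the walls that are $K$-close to a given wall lie in a union of at most $2b$ sets of the form $x\overline Ky$.

Let $\Acal$ be the algebra of non-commutative power series over $\mathbb{F}_2$ in the letters $w\in W$, modulo the closed ideal generated by the following \emph{forbidden} words, where $\ell:=2\abs{P}$:
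\begin{itemize}
\item $ww'$, where $w$ and $w'$ are close;
\item $w_0w_1\cdots w_\ell$, where $w_{i-1}$ and $w_i$ are $K$-close for every $i$.
\end{itemize}
The series with constant term $1$ form a pro-$2$ group $A$, in which $(1+w)^2=1$. Label each edge of $P$ by $1+w$, where $w$ is its wall. The action on the cover $P\times A$ defines a homomorphism $\Gamma\to A\wr P$, and we let $\Lambda'$ be the closure of its image. The cocycle $h$ extends to $P\times\Lambda'$. The group $P$ acts on $\Acal$ by translating letters, and
\begin{equation}\label{equivariance}
h(x,g)=x\cdot h(1,g)\qquad(x\in P,\ g\in\Lambda').
\end{equation}

(a) The series in $h(x,S)$ involve only pairwise close letters, and so they lie in a finite elementary abelian $2$-group. Those in $h(x,K)$ involve only pairwise $K$-close letters, and so they have degree at most $\ell$. Together with Lemma \ref{protection}, this gives (a).

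(b) Let $Q_1$ and $Q_2$ be the kernels of $Q\to P_0$ and $Q\to P$, respectively. By Schreier's bound, $Q_1$ is generated by elements $k_1,\ldots,k_{m_1}$, where $m_1:=m\abs{P_0}$. The \emph{type} of a wall in $W$ is its orbit under $\overline{Q_1}$. Two types are \emph{close} if they contain close walls; thus each type is close to at most $b$ types. Call a subset of $W$ \emph{poor} if it is covered by $b+2m_1+2$ types together with the walls that are $K$-close to one wall.

Assume that (b) fails. Since $Q_2\backslash\Lambda'\to Q\backslash\Lambda'$ has finite fibres of constant size, there is a finite connected set $\Theta\subseteq Q_2\backslash\Lambda'$ with $\lambda:=\rho(\Theta)>\theta'$. Each edge of $\Theta$ lies over a wall of $P$ and over a wall of $P_0$. Given a set $E$ of $S$-walls of $P_0$, call an edge of $\Theta$, or a letter in $W$, \emph{marked} if it lies over a member of $E$. A \emph{cell} is a component of the graph obtained from $\Theta$ by deleting the marked edges.

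\smallskip
\underline{Claim:} \emph{There are a set $E$ and a non-empty family $\Fcal$ of cells such that, for each $\Phi\in\Fcal$, the walls of the marked edges joining $\Phi$ to members of $\Fcal$ do not form a poor set.}

In proving the claim, all operators are compressed to $\Theta$. Let $f>0$ be the unit vector with $Mf=\lambda f$. Put each $S$-wall $v$ of $P_0$ into $E$ independently with probability $\gamma$. Let $A_v$ be the operator of the edges over $v$, and set $u:=\sum_{v\in E}A_vf$. Then $0\le u\le\lambda f$ and $\E\ip{u}{f}=\gamma\lambda$. Separating the terms in which the same wall occurs twice, we see from \eqref{squares} and Lemma \ref{domination}(ii) that
\[
\E\ip{u}{M^tu}\le\frac{\gamma}{d}\,\beta_t(P_0,S)+\gamma^2\lambda^{t+2}.
\]
Since $\lambda\ge1/4$, the quantity $Z:=\sum_{t<r}\lambda^{-t-1}\ip{u}{M^tu}$ therefore satisfies
\[
\E Z\le \frac{2\gamma}{d\lambda}+r\gamma^2\lambda\le\frac{\gamma\lambda}{10}.
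\]
So we may fix $E$ such that
\begin{equation}\label{choice of E}
\frac15\ip{u}{f}>Z+\frac{\gamma\lambda}{20}.
\end{equation}
In particular some edge is marked. As $\Theta$ is connected, the operator $M_0:=\sum_{v\notin E}A_v$ has norm less than $\lambda$. Hence $\Gcal:=(\lambda-M_0)^{-1}=\sum_{t\ge0}\lambda^{-t-1}M_0^t$ is positive definite, and $\Gcal u=f$.

Suppose that no family $\Fcal$ exists. Then we can remove the cells one at a time, so that the marked edges still attached to a cell at its removal have a poor set of walls. Assign each marked edge to an end-point in the cell that is removed first. Let $u'(x)$ be the sum of $f(y)/2d$ over the edges assigned to $x$, where $y$ denotes the other end-point. Then $0\le u'\le u$ and $\ip{u'}{\Gcal u}=\frac12\ip{u}{\Gcal u}$, so that the Cauchy--Schwarz inequality gives
\begin{equation}\label{lower}
\frac14\ip{u}{f}\le\ip{u'}{\Gcal u'}=\sum_{t\ge0}\lambda^{-t-1}\ip{u'}{M_0^tu'}.
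\end{equation}
We estimate this sum in three ranges. The terms with $t<r$ contribute at most $Z$.

Next let $r\le t<R$. On each cell, the support of $u'$ is covered by $J$ sets. One is the preimage of at most $2s(b+2m_1+2)$ points of $\overline Q\backslash P$. Each of the others is the preimage of a single point under a $\Gamma$-map to $\overline K\backslash P$. By the choice of $B$, Lemma \ref{domination} applies to all of them. Since $M_0$ preserves cells, we obtain
\[
\ip{u'}{M_0^tu'}\le J\theta^t\norm{u'}^2\le J\theta^t\lambda\ip{u}{f}.
\]
By \eqref{choice of r}, these terms contribute at most $\ip{u}{f}/20$.

Finally, the numbers $e_t:=\lambda^{-t}\ip{u}{M_0^tf}$ decrease with $t$, because $M_0f\le\lambda f$, and their sum is $\lambda\ip{\Gcal u}{f}=\lambda$. So the terms with $t\ge R$ contribute at most
\[
\sum_{t\ge R}\lambda^{-t-1}\ip{u}{M_0^tu}=e_R\le\frac{\lambda}{R}=\frac{\gamma\lambda}{20}.
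\]
Thus \eqref{lower} contradicts \eqref{choice of E}, and the claim is proved.
\smallskip

Let $h_E$ be obtained from $h$ by setting all unmarked letters equal to zero. The set of marked letters is invariant under $\overline{Q_1}$, and so \eqref{equivariance} holds for $h_E$ when $x\in\overline{Q_1}$.

Start at a vertex $Q_2g_0$ in a member of $\Fcal$. Repeatedly walk inside the current cell and then cross a marked edge into a member of $\Fcal$. We require that the wall crossed is not $K$-close to the previous marked wall, and that their types are not close. By the claim, at least $2m_1+3$ types are available each time. If $\sigma\in\Gamma$ is such a path, with marked walls $w_1,\ldots,w_n$, then
\[
h_E(\overline{g_0},\sigma)=(1+w_1)\cdots(1+w_n),
\]
whose component of degree $n$ is $w_1\cdots w_n$. These words realise at least $(2m_1+3)^n$ sequences of types.

On the other hand, $g_0\sigma=kg$, where $k\in Q_2\le Q_1$ and $g$ belongs to a fixed set of representatives for $\Theta$. Hence
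\[
h_E(\overline{g_0},\sigma)=h_E(1,g_0)^{-1}\,h_E(1,k)\,h_E(1,g).
\]
Up to degree $n$, we may replace $k$ by a positive word in $k_1,\ldots,k_{m_1}$. So $w_1\cdots w_n$ is a linear combination of products of total degree $n$ of the form
\begin{equation}\label{products}
\tau'\,(y_1\cdot\tau_1)\cdots(y_j\cdot\tau_j)\,\tau''\qquad(y_i\in\overline{Q_1}).
\end{equation}
Here $\tau'$ and $\tau''$ are homogeneous components of $h_E(1,g_0)^{-1}$ and $h_E(1,g)$, and each $\tau_i$ is a component of positive degree of one of $h_E(1,k_1),\ldots,h_E(1,k_{m_1})$. Apart from the $y_i$, there are at most $\abs{\Theta}(n+1)^2(m_1+1)^n$ choices in \eqref{products}.

To dispose of most of the $y_i$, define the \emph{shadow} of a word of length $n$ by retaining the letters at positions congruent to $0$ or $1$ modulo $\ell$, and replacing every other letter by its type. Let $\Pi$ send a word to its shadow if no two consecutive types in it are close, and the letters at positions $i$ and $i+1$ are not $K$-close when $\ell$ divides $i$. Let $\Pi$ send all other words to $0$. Words with a forbidden factor are sent to $0$, and so $\Pi$ defines a linear map from the component of degree $n$ of $\Acal$ to the vector space with the shadows as basis.

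The value of $\Pi$ on a word depends only on its shadow. Hence the image of \eqref{products} depends on $y_i$ only if $\tau_i$ occupies a retained position. There are at most $2n/\ell+2$ such positions, and $\abs{P}^{2/\ell}\le2$. Comparing dimensions, we obtain
\[
(2m_1+3)^n\le\abs{\Theta}\abs{P}^2(n+1)^2(2m_1+2)^n\qquad(n\in\N),
\]
which is absurd. This proves (b).

(c) Since $\alpha_\theta(P)\ge\alpha_\theta(\overline K\backslash P)\ge B$, clause (b) for the trivial subgroup gives $\alpha_{\theta'}(\Lambda')=\infty$. So $\beta_t(\Lambda',S)\le\min\{\beta_t(P_0,S),(\theta')^t\}$, and $(\Lambda',S)$ is $\theta''$-good by \eqref{choice of r}.

(d) Take scalars $\xi_{i,w}$ in a finite field of characteristic $2$. Consider the vector space whose basis consists of the pairs $(i,v)$, where $0\le i\le n$ and $v$ is a word of length $\min\{i,\ell\}$. If $i<n$ and $vw$ has no forbidden factor, let $w$ send $(i,v)$ to $\xi_{i+1,w}\,(i+1,v')$, where $v'$ is the appropriate suffix of $vw$. Otherwise let $w$ send it to $0$. This is a representation of $\Acal$ of dimension $O(n)$.

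If $z\in\Acal$ is non-zero and of degree at most $n$, then some coordinate of $(0,\emptyset)z$ is a non-zero polynomial of degree at most $n$ in the $\xi_{i,w}$. There are only $\exp(O(n))$ non-zero differences $h(1,g)-h(1,g')$ with $g$ and $g'$ of length at most $n$. So, over a field of order $\exp(O(n))$, we can choose the scalars so that all these differences survive. The image $A'$ of $A$ then has order $\exp(O(n^3))$. By \eqref{equivariance}, the image of $\Lambda'$ in $A'\wr P$ is as required.
\end{proof}

\begin{corollary}\label{killing}
Let $(\Lambda,S)$ be good, let $\Kcal$ be a finite family of pairs that are thin in $\Lambda$, and let $P_1$ be a finite quotient of $\Lambda$. Let $K$ be generated by $m$ elements of $H$, where $(H,m)\in\Kcal$. Then there is a model $\Lambda'$ that lies over $P_1$, keeps the $S$-relations of $\Lambda$, and satisfies {\rm(d)}, such that $(\Lambda',S)$ is good, each member of $\Kcal$ is thin in $\Lambda'$, and $K$ has finite image in $\Lambda'$.
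\end{corollary}
\begin{proof}
Take one $\theta$ that serves for $(\Lambda,S)$ and for all members of $\Kcal$, and let $s$ be the order of the image of $S$ in $\Lambda$. By Lemma \ref{compactness}, Proposition \ref{layer} gives the result when applied to a sufficiently fine finite quotient $P$ of $\Lambda$.
\end{proof}

\section{Thin pairs of linear rank}\label{expander section}

\noindent To obtain thin pairs $(H,m)$ with $m$ proportional to the index of $H$, we need arbitrarily large $\Gamma$-sets $X$ for which $\alpha_\theta(X)$ is proportional to $\abs{X}$. We may use only labels that are constant on walls, and the walls may be much larger than $d$. There is then too little randomness for the usual union bound over test vectors. The next lemma replaces it. Its proof starts with the summation by parts that is familiar from the matrix Khintchine inequality (see \cite{Tropp}); the hypothesis on the $\beta_t$ is what removes the logarithmic loss in that inequality.

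\begin{lemma}\label{signs}
Let $X$ be a finite $\Gamma$-set, let $\lambda\ge1/4$, and let $q,R\in\N$, with $q$ even. Suppose that
\begin{equation}\label{Green}
\sum_{t<R}\beta_t(X,S)\lambda^{-t}+(q+1)\beta_R(X,S)\lambda^{-R}\le3.
\end{equation}
Let $Y:=\sum_w\xi_wA_w$, where $w$ runs over the $S$-walls and the $\xi_w$ are independent uniform signs. Then $\E\tr Y^q\le(q+1)\lambda^q\abs{X}$.
\end{lemma}
\begin{proof}
Let $k<q$ be even, and fix $w$. Let $Y_\pm$ be $Y$ with $\xi_w$ replaced by $\pm1$. Then
\begin{equation}\label{parts}
\E\,\xi_w\tr(A_wY^{k+1})=\tfrac12\,\E\tr\bigl(A_w(Y_+^{k+1}-Y_-^{k+1})\bigr)=\E\sum_{i=0}^k\tr(A_wY_+^iA_wY_-^{k-i}).
\end{equation}
Set $\varphi(x):=\sum_{t<R}\abs{x/\lambda}^t+(q+1)\abs{x/\lambda}^R$. For real $x$ and $y$, we have
\[
\sum_{i=0}^kx^iy^{k-i}\le\varphi(x)y^k+\varphi(y)x^k+(k+1)\lambda^k.
\]
Indeed, say $\abs{x}\le\abs{y}$. The last term suffices when $\abs{y}\le\lambda$. Otherwise $\abs{x/y}^i\le\abs{x/\lambda}^{\min\{i,R\}}$, and the first term suffices.

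By entrywise domination, $\norm{\abs{Y_\pm}^t\one_{V_w}}=\norm{Y_\pm^t\one_{V_w}}\le\beta_t(X,S)$. So \eqref{Green} gives $A_w\varphi(Y_\pm)A_w\le3A_w^2$. Expand the right side of \eqref{parts} in eigenbases of $Y_+$ and $Y_-$. The coefficients are squares of entries of $A_w$, and so the scalar inequality shows that \eqref{parts} is at most
\[
6\,\E\tr(A_w^2Y^k)+(k+1)\lambda^k\tr A_w^2.
\]
Summing over $w$ and using \eqref{squares}, we obtain
\[
\E\tr Y^{k+2}\le\frac6d\,\E\tr Y^k+\frac{k+1}{d}\lambda^k\abs{X}.
\]
Since $7/d\le\lambda^2$, the lemma follows by induction on $k$.
\end{proof}

\begin{lemma}\label{tower}
Let $(\Lambda,S)$ be $\theta$-good, where $\Lambda$ satisfies {\rm(d)} of Proposition \ref{layer}. Let $\theta_*>\theta$, and let $P_0$ be a finite quotient of $\Lambda$. Then there is $c_0>0$ such that, for every $N\ge1/c_0$, there is a $\Gamma$-set $X$ that keeps the $S$-relations of $\Lambda$, satisfies
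\[
\abs{X}\le N\quad\text{and}\quad\alpha_{\theta_*}(X)\ge c_0N,
\]
and is such that the image of $\Gamma$ in $\Sym(X)$ is a model lying over $P_0$.
\end{lemma}
\begin{proof}
Let $R_0$ be a large integer; the estimates below hold for all $k\ge0$ once $R_0$ is large enough. Set $\varepsilon_0:=R_0^{-1/4}$ and $\theta_0:=\theta$, and then
\[
R_{k+1}:=2^{\lceil\sqrt{R_k}\,\rceil},\quad \varepsilon_{k+1}:=R_k^{-1/4},\quad\lambda_k:=\theta_ke^{\varepsilon_k},\quad\theta_{k+1}:=\lambda_ke^{\varepsilon_k}.
\]
Then $\theta_\infty:=\lim\theta_k<\theta_*$. By (d), there is a finite quotient $X_0$ of $\Lambda$, lying over $P_0$ and of order $\exp(O(R_0^3))$, for which \eqref{local} holds for $t\le R_0$.

We shall construct covers $X_{k+1}=X_k\times\mathbb{F}_2^{5R_{k+1}}$, with labels constant on $S$-walls, such that:
\begin{itemize}
\item[$(*)$] $M$ has norm at most $\theta_k$ on the orthogonal complement in $\ell^2(X_k)$ of the functions that factor through $X_0$.
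\end{itemize}
Suppose that $X_0,\ldots,X_k$ have been constructed. Let $s_i$ be the largest size of an $S$-orbit in $X_i$, and suppose that $S$ is generated by $p\ge1$ elements. Point stabilisers in $S$ are then generated by $ps_i$ elements, so that $s_{i+1}\le s_i2^{ps_i}$. Since $s_0$ is bounded independently of $R_0$, induction gives $s_i\le R_i^{1/4}$.

A unit vector supported on $T\subseteq X_i$ has a projection of squared norm at most $\abs{T}\abs{X_0}/\abs{X_i}$ on the functions that factor through $X_0$. So, for $1\le i\le k$ and $t\le R_i$, it follows from $(*)$ that
\[
\beta_t(X_k,S)\le\beta_t(X_i,S)\le\theta_i^t+(2s_i2^{-5R_i})^{1/2}\le2\theta_i^t.
\]
For $t\le R_0$, we have $\beta_t(X_k,S)\le\beta_t(\Lambda,S)\le\theta^t$. Take $R=R_k$, $q=R_{k+1}^2$, and $\lambda=\lambda_k$. Then the left side of \eqref{Green} for $X_k$ is at most
\[
2+\sum_{i\ge1}\ \sum_{t>R_{i-1}}2e^{-\varepsilon_it}+2(q+1)e^{-\varepsilon_kR_k}\le3.
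\]

Label the $S$-walls of $X_k$ by independent uniform elements of $\mathbb{F}_2^{5R_{k+1}}$. The Markov operator of the cover splits according to the characters of this group, and each non-trivial character contributes an operator distributed as $Y$ in Lemma \ref{signs}. By Markov's inequality, the probability that one of these has norm greater than $\theta_{k+1}$ is at most
\[
2^{5R_{k+1}}(q+1)\abs{X_k}e^{-\varepsilon_kq}.
\]
This is less than $1$, because $\log\abs{X_k}\le R_{k+1}$ and $\varepsilon_kq\ge R_{k+1}^{7/4}$. So $X_{k+1}$ exists.

Discarding some coordinates of the last cover, we obtain, for each $j\ge0$, a $\Gamma$-set $X$ of size $2^j\abs{X_0}$ in which
\[
\rho(T)\le\theta_\infty+\abs{T}\abs{X_0}/\abs{X}\qquad(T\subseteq X).
\]
Thus $\alpha_{\theta_*}(X)\ge(\theta_*-\theta_\infty)\abs{X}/\abs{X_0}$. By Lemma \ref{protection}, $X$ keeps the $S$-relations of $\Lambda$. The image of $\Gamma$ in $\Sym(X)$ is contained in an iterated wreath product of $2$-groups, and it maps onto $X_0$. It remains to choose $j$ with $N/2<\abs{X}\le N$.
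\end{proof}

\begin{proposition}\label{supply}
Let $(\Lambda,S)$ be good. Then there is $c>0$ such that, for every integer $N\ge1/c$, there are a model $\Lambda_N$ and a subgroup $H_N\le\Gamma$ of index at most $N$ with the following properties: $S$ has finite image in $\Lambda_N$, the model $\Lambda_N$ keeps the $S$-relations of $\Lambda$, and $(H_N,\lfloor cN\rfloor)$ is thin in $\Lambda_N$.
\end{proposition}
\begin{proof}
By Corollary \ref{killing} with $\Kcal=\{(\Gamma,0)\}$, we may suppose that $\Lambda$ satisfies (d). Say $(\Lambda,S)$ is $\theta$-good, and take $\theta_*\in(\theta,1/2)$. Let $L$ be the kernel of $S\to\Lambda$, and set
\[
S^+:=\langle S,L^\sharp\rangle\quad\text{and}\quad s:=[S:L^2].
\]
The groups $S$ and $S^+$ have the same image in $\Lambda$, and so $(\Lambda,S^+)$ is $\theta$-good. Let $P_0$ and $B$ be given by Proposition \ref{layer} for the $\theta_*$-good pair $(\Lambda,S)$, the trivial subgroup $K$, and this $s$. Let $c_0$ be given by Lemma \ref{tower} for $(\Lambda,S^+)$, $\theta_*$, and $P_0$. Set $c:=c_0/2B$.

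For $N\ge1/c$, take $X$ from Lemma \ref{tower}. Let $P$ be the image of $\Gamma$ in $\Sym(X)$, and let $H_N$ be the stabiliser of a point. Since $X$ keeps the $S^+$-relations of $\Lambda$, the group $L^2$ is trivial in $P$, and so $\abs{\overline S}\le s$. For any subgroup $Q$ of $\overline{H_N}$, there is a $\Gamma$-map $Q\backslash P\to X$, whence
\[
\alpha_{\theta_*}(Q\backslash P)\ge c_0N\ge B(cN+1).
\]
Proposition \ref{layer} now provides $\Lambda_N$.
\end{proof}

\section{Combinatorial conditions without amenability}\label{main section}

\noindent We can now construct our groups. As announced, we shall obtain the main theorem from a stronger statement.

\begin{theorem}\label{strong}
Let $\delta:\N\to(0,\infty)$ tend to zero. Then there is a finitely generated, residually finite, non-amenable $2$-group $G$ that has, for every sufficiently large $N$, a subgroup of index at most $N$ in which every set of at most $\delta(N)N$ elements generates a finite group.
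\end{theorem}

There is one difficulty left. Making a subgroup finite lowers the constant $c$ of Proposition \ref{supply}, so the old constant must be used until $\delta(N)$ has dropped below the new one. But the new constant depends on the pairs that have been added in the meantime. We shall break this circle by making each subgroup finite twice: provisionally, to determine the next constant, and then definitively.

\begin{proof}
We may suppose that $\delta(N)N\ge1$. We construct by induction on $j\ge0$:
\begin{itemize}
\item[(1)] a good pair $(\Lambda_j,S_j)$, and a finite family $\Kcal_j\ni(\Gamma,0)$ of pairs that are thin in $\Lambda_j$;
\item[(2)] finitely generated subgroups $L_1,\ldots,L_j$ of $\Gamma$ such that $L_i^\sharp\le S_j$ and $L_i^2$ is trivial in $\Lambda_j$;
\item[(3)] a finite quotient $P_j$ of $\Lambda_j$ with $\alpha_{1/2}(P_j)>j$;
\item[(4)] an integer $n_j$ and, for each $N\ge n_j$, a subgroup $H_{j,N}\le\Gamma$ of index at most $N$ and a model $\Lambda_{j,N}$ in which $S_j$ has finite image, $L_1^2,\ldots,L_j^2$ are trivial, and $(H_{j,N},\lfloor\delta(N)N\rfloor)$ is thin.
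\end{itemize}
To start, let $\Lambda_0$ be the pro-$2$ completion of $\Gamma$, let $S_0$ be trivial, and set $\Kcal_0:=\{(\Gamma,0)\}$. Since $\Gamma$ acts freely on $\Lambda_0$, the pair $(\Lambda_0,S_0)$ is $1/4$-good. Lemma \ref{compactness} gives (3), and Proposition \ref{supply} gives (4), because $\delta$ tends to zero.

Suppose that stage $j$ is complete. Select a subgroup $K$ generated by $m$ elements of $H$, for some $(H,m)\in\Kcal_j$. There are countably many such subgroups at each stage, and the families $\Kcal_j$ will increase. So we can arrange that every subgroup that becomes eligible is eventually selected.

\emph{The provisional step.} Apply Corollary \ref{killing} to $(\Lambda_j,S_j)$, $\Kcal_j$, and $K$, to obtain a model $\Lambda^*$. Let $L$ be the kernel of $K\to\Lambda^*$, and set $S^*:=\langle S_j,L^\sharp\rangle$. Then $(\Lambda^*,S^*)$ is good, since $S^*$ and $S_j$ have the same image in $\Lambda^*$. Proposition \ref{supply} for this pair gives a constant $c$, models $\Lambda_{j+1,N}$, and subgroups $H_{j+1,N}$. In these models $S^*$ has finite image, and $L_1^2,\ldots,L_j^2,L^2$ are trivial. Choose $n_{j+1}>\max\{n_j,1/c\}$ such that $\delta(N)\le c$ for $N\ge n_{j+1}$.

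\emph{The definitive step.} Let $\Lambda^+$ be the closure of the diagonal image of $\Gamma$ in
\[
\Lambda_j\times\prod_{n_j\le N<n_{j+1}}\Lambda_{j,N}.
\]
Let $\Kcal_{j+1}$ consist of $\Kcal_j$ and the pairs $(H_{j,N},\lfloor\delta(N)N\rfloor)$ for $n_j\le N<n_{j+1}$. Then $(\Lambda^+,S_j)$ is good, the members of $\Kcal_{j+1}$ are thin in $\Lambda^+$, and $L_1^2,\ldots,L_j^2$ are trivial in it. Apply Corollary \ref{killing} to $(\Lambda^+,S_j)$, $\Kcal_{j+1}$, $P_j$, and $K$, and call the resulting model $\Lambda_{j+1}$. Set
\[
L_{j+1}:=L\cap\ker(K\to\Lambda_{j+1})\quad\text{and}\quad S_{j+1}:=\langle S_j,L_{j+1}^\sharp\rangle.
\]
Then $L_{j+1}$ has finite index in $K$. The groups $S_{j+1}$ and $S_j$ have the same image in $\Lambda_{j+1}$, and so (1) and (2) hold at stage $j+1$. Since $L_{j+1}\le L$ and $S_{j+1}\le S^*$, so does (4). By Lemma \ref{compactness}, we can choose $P_{j+1}$ as in (3), lying over $P_j$. This completes the induction.

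Let $G$ be the image of $\Gamma$ in the inverse limit of the $P_j$. It is residually a finite $2$-group. By (3) and Lemma \ref{domination}, $\alpha_{1/2}(G)=\infty$, and so $G$ is non-amenable. By (2), every $L_i^2$ is trivial in $G$. Hence every selected subgroup has finite image in $G$. Thus, for $n_j\le N<n_{j+1}$, the image of $H_{j,N}$ is a subgroup of the required kind. In particular, $G$ has a torsion subgroup of finite index, and so it is a $2$-group.
\end{proof}

\begin{proof}[Proof of the main theorem]
Increasing $\delta$, we may suppose that it is decreasing and that $\delta(n)\ge n^{-1/2}$. Apply Theorem \ref{strong} to the function $10\delta$, and let $F\subseteq G$ have large cardinality $n$.

(i) Set $N:=\lfloor n/2\rfloor$ and $m:=\lfloor\delta(n)n\rfloor+1$, so that $m\le n/2$ and $m\le10\delta(N)N$. Let $H$ be the subgroup corresponding to $N$. Choose a representative in $F$ for each left coset of $H$ that meets $F$. There are distinct elements $s_1,\ldots,s_m\in F$ that are not representatives; let $t_1,\ldots,t_m$ represent their cosets. The elements $t_i^{-1}s_i$ of $H$ generate a finite group $C$, and $s_iC=t_iC$. So $\abs{FC}\le(n-m)\abs{C}$.

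(ii) Set $m:=\lceil\delta(n)\sqrt n\,\rceil$ and $N:=\lfloor n/m\rfloor$, so that $\sqrt n/2\le N\le n$ and $m\le10\delta(N)N$. Some coset $tH$ of the subgroup corresponding to $N$ contains distinct elements $s_1,\ldots,s_m$ of $F$. The elements $t^{-1}s_i$ generate a finite group $C$, and each $s_i$ lies in $tC$.
\end{proof}

Recall that $T_1(G)$ is the space of functions $f:G\to\mathbb{C}$ that can be written as $f(x^{-1}y)=f_1(x,y)+f_2(x,y)$, where
\[
\kappa:=\sup_x\sum_y\abs{f_1(x,y)}+\sup_y\sum_x\abs{f_2(x,y)}<\infty,
\]
and that $\Lit(G):=\inf\{p\colon T_1(G)\subseteq\ell^p(G)\}$.

\begin{corollary}\label{Littlewood}
There is a finitely generated, residually finite $2$-group $G$ such that $1<\Lit(G)\le2$.
\end{corollary}
\begin{proof}
Take $\delta(n):=1/\log(n+2)$ in the main theorem, and let $f\in T_1(G)$. For a finite subgroup $C$ and $t\in G$, summing over $x\in Ct^{-1}$ and $y\in C$ gives $\sum_{g\in tC}\abs{f(g)}\le\kappa$. So, if $\abs{f}\ge\eta$ on a set of large cardinality $n$, then (ii) gives $\eta\,\delta(n)\sqrt n\le\kappa$. Thus the decreasing rearrangement of $\abs{f}$ is $O(n^{-1/2}\log n)$, and $f\in\ell^p(G)$ for every $p>2$. On the other hand, every non-amenable group has Littlewood exponent greater than $1$, by \cite[Theorem 1.1]{GGMT}.
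\end{proof}

The \emph{Tarski number} $\mathcal{T}(G)$ of a non-amenable group is the least number of pieces in a paradoxical decomposition of $G$. Ershov, Golan and Sapir \cite[Theorem 1(a)]{EGS} proved that
\[
\mathcal{T}(H)-2\le[G:H]\,(\mathcal{T}(G)-2)
\]
for a subgroup $H$ of finite index, and they asked how fast $\mathcal{T}(H)$ can really grow with the index. By an observation of Ozawa (see \cite[\S1]{EGS}), $\mathcal{T}(H)\ge m+3$ when all $m$-generated subgroups of $H$ are amenable. So Theorem \ref{strong} shows that no sublinear bound holds.

\begin{corollary}\label{Tarski}
For every function $\delta:\N\to(0,\infty)$ that tends to zero, there is a finitely generated non-amenable group that has, for each large $N$, a subgroup $H$ of index at most $N$ with $\mathcal{T}(H)\ge\delta(N)N$. \qed
\end{corollary}

The constant in Proposition \ref{supply} depends on the relations already imposed, and this is why our proof needs $\delta$ to tend to zero. A positive answer to the following problem would give a non-amenable group that satisfies (WPA).

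\begin{problem}
Does Theorem \ref{strong} hold for some constant function $\delta>0$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACKM} N. Agarwal, K. Chandrasekaran, A. Kolla, and V. Madan, \emph{On the expansion of group-based lifts}, SIAM J. Discrete Math. \textbf{33} (2019).

\bibitem{BL} Y. Bilu and N. Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006).

\bibitem{DP} H. G. Dales and M. E. Polyakov, \emph{Homological properties of modules over group algebras}, Proc. London Math. Soc. \textbf{89} (2004).

\bibitem{EGS} M. Ershov, G. Golan, and M. Sapir, \emph{The Tarski numbers of groups}, Adv. Math. \textbf{284} (2015); arXiv:1401.2202.

\bibitem{Folner} E. F{\o}lner, \emph{On groups with full Banach mean value}, Math. Scand. \textbf{3} (1955).

\bibitem{GGMT} M. Gerasimova, D. Gruber, N. Monod, and A. Thom, \emph{Asymptotics of Cheeger constants and unitarisability of groups}, J. Funct. Anal. \textbf{278} (2020); arXiv:1801.09600.

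\bibitem{Golod} E. S. Golod, \emph{Some problems of Burnside type}, Proc. Internat. Congr. Math. (Moscow, 1966), Mir, Moscow, 1968.

\bibitem{Kesten} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959); and \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959).

\bibitem{OAI} OpenAI, \emph{Unitarizability implies amenability for discrete groups}, preprint, 2026, github.com/openai/math.

\bibitem{Pham} H. L. Pham, \emph{A combinatorial characterisation of amenable locally compact groups}, arXiv:2310.19178.

\bibitem{Smok} A. Smoktunowicz, \emph{Polynomial rings over nil rings need not be nil}, J. Algebra \textbf{233} (2000).

\bibitem{Tropp} J. A. Tropp, \emph{The expected norm of a sum of independent random matrices: an elementary approach}, High Dimensional Probability VII, Birkh\"auser, 2016.

\end{thebibliography}

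\end{document}
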